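\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\GG{{\cal G}}
\def\R{{\mathbf R}}
\def\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Building the target graph from a contractor\footnote{AMS
Subject Classification: Primary 05C60, Secondary 05C50}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy proved that homomorphism functions of weighted
graphs have contractors and connectors, and that they are exactly the
multiplicative, reflection positive graph parameters with a
contractor. Their proof of this characterization reduces it to the
representation theorem of Freedman, Lov\'asz and Schrijver.

We give a short direct proof, which finds the nodes of the target
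graph one at a time. We also give an explicit series-parallel
contractor. Nothing is used beyond elementary linear algebra.
\end{abstract}

\section{Introduction and results}

The colorings of a graph in which two nonadjacent nodes get the same
color can be counted without identifying these nodes: count all
colorings, and subtract those that stay proper when the nodes are
joined by an edge. A linear combination of graphs that imitates
identification in this way is called a contractor. Lov\'asz and
Szegedy \cite{LS} showed that every homomorphism function has one,
and that together with multiplicativity and reflection positivity,
this property characterizes homomorphism functions.

Given a parameter with these three properties, how do we find the
graph into which it counts homomorphisms? In \cite{LS} the contractor
serves only to bound the dimensions of certain algebras, and the
graph is then supplied by the main theorem of Freedman, Lov\'asz and
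Schrijver \cite{FLS}. But a contractor can express that two nodes have
the same image. So we can keep adding labeled nodes with different
images until there is no room for another. At that point the labeled
nodes are the nodes of the target graph. In this paper we turn this
observation into a proof.

\subsection{Graph algebras and graph parameters}

Our graphs are finite, and may have multiple edges but no loops. In a
{\it labeled graph}, some nodes carry distinct positive integers as
labels. The {\it product} of two labeled graphs arises from their
disjoint union by merging equally labeled nodes. Finite real linear
combinations of labeled graphs are called {\it quantum graphs}. They
form a commutative algebra, whose unit is the empty graph. A quantum
graph has {\it label set} $S$ if each of its terms does. We write
$\GG_k$ for the space of quantum graphs with label set
$[k]=\{1,\dots,k\}$, and $\GG^0$ for the subalgebra spanned by all
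graphs in which no two labeled nodes are adjacent. Put
$\GG^0_k=\GG_k\cap\GG^0$.

Let $o_u$ be a single node with label $u$, and let $O_k=o_1\cdots
o_k$. The {\it concatenation} $x\circ y$ of $x,y\in\GG_2$ is the
bilinear operation that merges node $2$ of $x$ with node $1$ of $y$
and leaves the merged node unlabeled. We write $K_2\in\GG_2$ for a
single edge, and $P_3=K_2\circ K_2$.

A {\it graph parameter} $f$ is a real function on isomorphism types
of graphs. It extends linearly to quantum graphs, with labels ignored.
It is {\it multiplicative} if it turns disjoint unions into products
and has value $1$ on the empty graph (the last condition only excludes
$f=0$). It is {\it reflection positive} if $f(x^2)\ge0$ for all
$k\ge0$ and $x\in\GG_k$.

\subsection{Homomorphism functions}

A {\it weighted graph} $H$ on $[n]$, where $n\ge0$, consists of
nodeweights $\alpha_1,\dots,\alpha_n>0$ and a real symmetric matrix
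$B=(\beta_{ij})$ of edgeweights. A node is {\it isolated} if its row
in $B$ is zero. The {\it homomorphism function} of $H$ is
\[
\hom(G,H)=\sum_{\phi:\,V(G)\to[n]}\ \prod_{u\in V(G)}\alpha_{\phi(u)}
\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}.
\]
For a graph $G\in\GG_k$ and a map $\psi:[k]\to[n]$, we define
$\hom_\psi(G,H)$ by summing only over the extensions $\phi$ of $\psi$
and omitting the nodeweights of the labeled nodes. Extending linearly,
we get for $x,y\in\GG_k$
\begin{equation}\label{GLUE}
\hom(xy,H)=\sum_{\psi:\,[k]\to[n]}
\alpha_{\psi(1)}\cdots\alpha_{\psi(k)}\hom_\psi(x,H)\hom_\psi(y,H).
\end{equation}
In particular, $\hom(.,H)$ is multiplicative and reflection positive.

\subsection{Contractors and connectors for homomorphism functions}

For $x\in\GG^0_2$, let $x'$ be the result of merging the two labeled
nodes. A {\it contractor} for $f$ is an element $z\in\GG_2$ such that
\[
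f(xz)=f(x')\qquad\text{for all } x\in\GG^0_2 .
\]
A {\it connector} is an element $b\in\GG_2$ such that $f(xb)=f(xK_2)$
for all $x\in\GG_2$. A quantum graph is {\it simple} if it lies in
$\GG^0$ and its terms have no multiple edges. The {\it
series-parallel} graphs are those generated from $K_2$ and $O_2$ by
products and concatenations.

We prove the following two results of Lov\'asz and Szegedy (Theorems
1.4 and 1.5 in the arXiv version of \cite{LS}).

\begin{theorem}\label{EXIST}
For every weighted graph $H$, the parameter $\hom(.,H)$ has a simple
connector that is a linear combination of paths, and a contractor
that is a linear combination of series-parallel graphs. If $H$ has no
isolated node, then the generator $O_2$ is not needed.
\end{theorem}

The definition of series-parallel graphs in \cite{LS} does not mention
$O_2$. It has to be admitted whenever $H$ has an isolated node; see
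Section \ref{ISOLATED} and the remark in Section \ref{PROOF1}.

\begin{theorem}\label{CHAR}
The homomorphism functions of weighted graphs are precisely the
multiplicative, reflection positive graph parameters that have a
contractor.
\end{theorem}

\subsection{Earlier proofs}

The proof of Theorem \ref{CHAR} in \cite{LS} has two stages (see
\cite[Chapter 6]{BOOK} for an account of this theory). First it is
shown that the bilinear form $f(xy)$ on $\GG_k$ has rank at most
$f(z^2)^k$. Then the theorem of \cite{FLS} is applied. Its proof
studies how the basic idempotents for different label sets refine one
another. It shows that their branching degrees are monotone and
bounded, determines by induction all basic idempotents that refine one
of maximum degree, and establishes a product formula for the values of
$f$ on them. Related representation theorems have been proved using
graph limits \cite{MOM} and, for unit nodeweights, using the
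Nullstellensatz and invariant theory \cite{S1,S2}.

Our proof needs none of these steps of the second stage. One
application of Bessel's inequality both makes the spectral theorem
available for finding the next node and shows that the search ends.
The nodeweights are the coefficients of one vector in an orthogonal
basis, and multiplying out this expansion gives $f=\hom(.,H)$.

Several ingredients are borrowed. The computation in Claim \ref{DIM}
is the one behind the rank bound of \cite{LS}, carried out here for a
single new label. Reading off $H$ from an extremal common eigenvector,
which is then cancelled by multiplicativity, is the plan of
\cite{FLS}. An element that forces the labeled nodes to have distinct
images is used by Schrijver \cite{S1,S2}, and adjoining distinct
points one by one is the pattern of Balmer's splitting tower
\cite{BAL}.

For Theorem \ref{EXIST} we mostly combine known devices. The connector
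is that of \cite{LS}. Garijo, Goodall and Ne\v{s}et\v{r}il \cite{GGN}
noted that if $B$ is nonsingular, then its minimal polynomial yields a
contractor. Parallel paths of length two give a nonsingular matrix
when no two rows of $B$ are proportional; this is used for
interpolation by Govorov, Cai and Dyer \cite{GCD}, following Dyer and
Greenhill \cite{DG}. We sum over the number of paths, so that the rows
need only be distinct, as in the Vandermonde arguments of Cai and
Govorov \cite{CG}. This replaces the lemma in \cite{LS} on matrix
spaces closed under two products.

\section{Examples}

The proofs do not depend on this section.

\subsection{Chromatic polynomial}\label{CHROM}

Let $f(G)$ be the chromatic polynomial of $G$ evaluated at $q$. Then
$z=O_2-K_2$ is a contractor, and $f(z^2)=q^2-q(q-1)=q$. Suppose that
$q$ is a positive integer. A copy $z_{ij}$ of $z$ placed on nodes $i$
and $j$ tests whether they have the same color. Let $p$ be the
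complete graph on the labeled nodes $1,\dots,q$. In a proper coloring
of $p$ every color occurs once, so a further node $u$ has the color of
exactly one labeled node. Hence $f$ cannot distinguish $o_up$ from
$\sum_i z_{iu}p$. Proving Theorem \ref{CHAR} comes down to finding
such an identity in general; it is (\ref{EXPAND}) below.

\subsection{The role of isolated nodes}\label{ISOLATED}

Let $H$ be a single isolated node of weight $1$. Then $f=\hom(.,H)$
vanishes on every graph that has an edge, while a contractor must
satisfy $f(z)=f(O_2z)=f(O_2')=1$. So no contractor can be built from
$K_2$ alone.

\section{General facts about contractors}\label{GENERAL}

Let $f$ be any graph parameter with a contractor. Since adjacent nodes
cannot be merged, we begin by moving into $\GG^0$.

\begin{lemma}\label{INDEP}
The parameter $f$ has a contractor $z$ and a connector $b$ that lie in
$\GG^0_2$.
\end{lemma}

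\begin{proof}
Let $z_0$ be a contractor. As in \cite{LS}, we have
\begin{equation}\label{UNIT}
f(x(y\circ z_0))=f(xy)\qquad(x,y\in\GG_2).
\end{equation}
Indeed, on the left $x$ and $y$ are glued at node $1$ only, and $z_0$
is attached to the two nodes that had label $2$. These are
nonadjacent, and merging them gives $xy$. All concatenations lie in
$\GG_2^0$, so we can take $z=z_0\circ z_0$ and $b=K_2\circ z_0$.
\end{proof}

Fix such $z$ and $b$. For labels $i\ne j$, let $z_{ij}$ and $b_{ij}$
be their copies with the labels $1,2$ renamed $i,j$. Let $b_{ii}$ be
$b'$ with the merged node labeled $i$.

For $x,y\in\GG^0$, write $x\equiv y$ if $f(xw)=f(yw)$ for all
$w\in\GG^0$. Congruences can be added, multiplied and relabeled, and
$x\equiv y$ implies $f(x)=f(y)$. If $x$ and $y$ have label set $S$,
then it is enough to test graphs $w$ with label set $S$: erasing the
other labels of $w$, and adding the missing ones on isolated nodes,
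changes neither side.

If $x\in\GG^0$ has label set $S$ and $i,u\in S$ are distinct, let
$x|_{u\to i}$ be obtained by merging node $u$ into node $i$ and
dropping the label $u$.

\begin{lemma}\label{SUBST}
For such $x$, $i$ and $u$,
\begin{align}
f(xz_{iu})&=f(x|_{u\to i}),\label{C1}\\
xz_{iu}&\equiv (x|_{u\to i})\,z_{iu}.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Equation (\ref{C1}) is the definition of a contractor. Multiply either
side of (\ref{C2}) by any $w\in\GG^0$ with label set $S$, and apply
$f$. By (\ref{C1}), the result is $f((xw)|_{u\to i})$ in both cases.
\end{proof}

\section{Homomorphism functions: proofs}

\subsection{Proof of Theorem \ref{EXIST}}\label{PROOF1}

Let $f=\hom(.,H)$. Two nodes with equal rows in $B$ can be replaced by
one node carrying the sum of their weights, without changing $f$ or
creating an isolated node. So we may assume that the rows
$r_1,\dots,r_n\in\R^n$ of $B$ are distinct.

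Put $A=\diag(\alpha_1,\dots,\alpha_n)$. For $x\in\GG_2$, let $M(x)$ be
the matrix with entries $M(x)_{ij}=\hom_{1\mapsto i,\,2\mapsto
j}(x,H)$. Then $M(K_2)=B$ and $M(x\circ y)=M(x)AM(y)$, while $M(xy)$
is the entrywise product of $M(x)$ and $M(y)$. For $x\in\GG^0_2$ we
have $f(x')=\sum_i\alpha_iM(x)_{ii}$. By (\ref{GLUE}), therefore, a
quantum graph with matrix $B$ is a connector, and one with matrix
$A^{-1}$ is a contractor.

One construction gives both. If $M(x)$ is symmetric, then $M(x)A$ is
similar to the symmetric matrix $A^{1/2}M(x)A^{1/2}$, so it is
diagonalizable over $\R$. Let $\lambda$ run through its nonzero
eigenvalues, and put
\[
\pi(t)=1-\prod_\lambda\Bigl(1-\frac t\lambda\Bigr)=\sum_{s\ge1}a_st^s,
\qquad
\widehat x=\sum_{s\ge1}a_s\,\underbrace{x\circ\dots\circ x}_{s}.
\]
Then $M(\widehat x)A=\pi(M(x)A)$, and this matrix acts as the identity
on the column space of $M(x)$. In particular $M(\widehat{K_2}\circ
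K_2)=B$. So $\widehat{K_2}\circ K_2$ is a connector, and its terms are
paths with at least two edges.

If $M(y)$ is symmetric and nonsingular, then $M(\widehat y)A=I$, so
$\widehat y$ is a contractor. Thus it suffices to show that the matrix
of
\[
y=\sum_{m=d}^n (P_3)^m
\]
is nonsingular. Here $(P_3)^0=O_2$, and we take $d=0$ if $H$ has an
isolated node and $d=1$ otherwise. Since
$M(P_3)_{ij}=\sum_h\alpha_h\beta_{ih}\beta_{jh}$, the matrix $M(y)$ is
symmetric, and for $c\in\R^n$
\[
c^{\sf T}M(y)c=\sum_{m=d}^n\ \sum_{h_1,\dots,h_m\in[n]}
\alpha_{h_1}\cdots\alpha_{h_m}
\Bigl(\sum_{i=1}^n c_i\beta_{ih_1}\cdots\beta_{ih_m}\Bigr)^2 .
\]
If this is zero, then $\sum_ic_iQ(r_i)=0$ for every polynomial $Q$ on
$\R^n$ whose monomials have degrees between $d$ and $n$. Fix $j$. For
each point of $\{0,r_1,\dots,r_n\}\setminus\{r_j\}$, choose an affine
function that vanishes there but not at $r_j$, and let $Q$ be the
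product of these functions. Its degree is at most $n$, and its
constant term is zero unless $r_j=0$, in which case $d=0$. Using this
$Q$ we get $c_j=0$. Hence $M(y)$ is nonsingular. \qed

\medskip

\noindent{\bf Remark.} When the rows of $B$ are distinct, every
contractor $z$ has $M(z)=A^{-1}$. Indeed, $M(\widehat y\circ z)=M(z)$,
so (\ref{UNIT}) gives $f(xz)=f(x\widehat y)$ for all $x\in\GG_2$; now
take $x=z-\widehat y$ and use (\ref{GLUE}). It follows that
$f(z^2)=n$. It also follows that $O_2$ is indispensable if some node
$i$ is isolated, since then row $i$ of $M(F)$ is zero for every graph
$F$ generated from $K_2$ alone.

\subsection{Proof of Theorem \ref{CHAR}}

Homomorphism functions have the three properties by (\ref{GLUE}) and
Theorem \ref{EXIST}. Conversely, suppose that $f$ has them. Take $z$
and $b$ from Lemma \ref{INDEP}, and put $q=f(z^2)$. By reflection
positivity and the Cauchy--Schwarz inequality, an element $x\in\GG^0_k$
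with $f(x^2)=0$ satisfies $x\equiv0$. So $\langle x,y\rangle=f(xy)$ is
a positive definite inner product on $\GG^0_k$ modulo congruence.

Call $p\in\GG^0_k$ a {\it $k$-frame} if $f(p^2)=1$ and
\begin{itemize}
\item[(F1)] $xp$ is congruent to a scalar multiple of $p$ for every
$x\in\GG^0_k$;
\item[(F2)] $z_{ij}p\equiv0$ for $1\le i<j\le k$.
\end{itemize}
The scalar in (F1) is necessarily $f(xp^2)$. Informally, (F1) fixes
the images of the labeled nodes, and (F2) makes them distinct. By
multiplicativity, the empty graph is a $0$-frame.

Let $p$ be a $k$-frame, and put $u=k+1$. Let $V$ be the space
$\{xp:~x\in\GG^0_{k+1}\}$, taken modulo congruence. The elements of
$\GG^0_{k+1}$ act on $V$ by multiplication, as commuting self-adjoint
operators. (A factor with fewer labels, such as $z_{iu}$, may always
be padded with isolated labeled nodes.)

\begin{claim}\label{DIM}
$\dim V\le q$.
\end{claim}

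\begin{proof}
Put $v=k+2$. For $x\in\GG^0_{k+1}$, let $\tilde x$ be obtained by
changing the label $u$ to $v$, and let $[x]\in\GG^0_k$ be obtained by
erasing it. Since $f$ ignores labels, (F1) gives
\begin{equation}\label{SQUARE}
f(x\tilde xp^2)=f([x]^2p^2)=f([x]p^2)^2=f(xp^2)^2 .
\end{equation}
Let $x_1p,\dots,x_Np$ be orthonormal in $V$. By (\ref{SQUARE}) with
$x=x_sx_t$, the elements $y_s=x_s\tilde x_sp$ of $\GG^0_{k+2}$ are
orthonormal too. For $h=z_{uv}p$, we get from (\ref{C1}) and from
multiplicativity that
\[
\langle y_s,h\rangle=f(x_s^2p^2)=1,\qquad
\langle h,h\rangle=f(z^2)f(p^2)=q .
\]
Bessel's inequality gives $N\le q$.
\end{proof}

\begin{claim}\label{EIGEN}
The vectors $e_i=z_{iu}p\in V$ $(1\le i\le k)$ are pairwise orthogonal
common eigenvectors of $\GG^0_{k+1}$, and $\langle e_i,o_up\rangle=1$.
\end{claim}

\begin{proof}
By (\ref{C1}) we have $\langle e_i,o_up\rangle=f(p^2)=1$, so
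$e_i\not\equiv0$. For $i<j$, (\ref{C1}) and (F2) give $\langle
e_i,e_j\rangle=f(z_{iu}p^2z_{ju})=f(z_{ij}p^2)=0$. For
$x\in\GG^0_{k+1}$, (\ref{C2}) gives $xe_i\equiv z_{iu}(x|_{u\to
i})p$, which is congruent to a multiple of $e_i$ by (F1).
\end{proof}

\begin{claim}\label{EXTEND}
If $e_1,\dots,e_k$ do not span $V$, then $k+1\le q$ and there is a
$(k+1)$-frame.
\end{claim}

\begin{proof}
We have $k+1\le\dim V\le q$. The orthogonal complement $W$ of
$e_1,\dots,e_k$ in $V$ is nonzero, finite dimensional and invariant
under $\GG^0_{k+1}$. By the spectral theorem, it contains a common
eigenvector $\bar p=xp$ of norm $1$. So $\bar p$ satisfies (F1), and
it inherits $z_{ij}\bar p\equiv0$ for $i<j\le k$ from $p$. Finally,
for $i\le k$ the vector $z_{iu}\bar p=xe_i$ lies in $W$ and is a
multiple of $e_i$, so it is zero.
\end{proof}

Start from the empty graph, and apply Claim \ref{EXTEND} as long as
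possible. After at most $q$ steps we reach a $k$-frame $p$ for which
$e_1,\dots,e_k$ is an orthogonal basis of $V$. Expanding $o_up$ in
this basis, we get
\begin{equation}\label{EXPAND}
o_up\equiv\sum_{i=1}^k\alpha_iz_{iu}p,
\qquad\text{where}\quad\alpha_i=\frac1{\langle e_i,e_i\rangle}>0 .
\end{equation}
By relabeling, this congruence holds for every label $u>k$. By (F1),
for all $i,j\in[k]$ we also have
\begin{equation}\label{BETA}
b_{ij}p\equiv\beta_{ij}p,
\qquad\text{where}\quad\beta_{ij}=f(b_{ij}p^2).
\end{equation}
Here $\beta_{ij}=\beta_{ji}$, because for $i\ne j$ the connector
$b_{ij}$ can be replaced by an edge $ij$. Let $H$ be the weighted
graph on $[k]$ with nodeweights $\alpha_i$ and edgeweights
$\beta_{ij}$.

Let $G$ be any graph. We may assume that its node set $U$ consists of
integers larger than $k$. Write each edge as $uv$ with $u<v$, and put
\[
g=\prod_{u\in U}o_u\prod_{uv\in E(G)}b_{uv}.
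\]
Replacing the edges of $G$ by connectors one at a time, and then using
multiplicativity, we see that $f(G)=f(g)=f(gp^2)$. Now apply
(\ref{EXPAND}) to each $u\in U$, then (\ref{C1}) to each $u\in U$, and
finally (\ref{BETA}) to each edge:
\begin{align*}
f(G)&=\sum_{\phi:\,U\to[k]}\Bigl(\prod_{u\in U}\alpha_{\phi(u)}\Bigr)
f\Bigl(gp^2\prod_{u\in U}z_{\phi(u)u}\Bigr)\\
&=\sum_{\phi:\,U\to[k]}\Bigl(\prod_{u\in U}\alpha_{\phi(u)}\Bigr)
f\Bigl(p^2\prod_{uv\in E(G)}b_{\phi(u)\phi(v)}\Bigr)\\
&=\sum_{\phi:\,U\to[k]}\ \prod_{u\in U}\alpha_{\phi(u)}
\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}.
\end{align*}
The last expression is $\hom(G,H)$. \qed

\medskip

\noindent{\bf Remark.} Once $q\ge0$ is known, the proof uses
reflection positivity only for quantum graphs with at most $q+2$
labels. This cannot be lowered to $q+1$. The chromatic polynomial at a
non-integer $q>0$ is multiplicative, has a contractor with $f(z^2)=q$
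(Section \ref{CHROM}), and satisfies $f(x^2)\ge0$ on $\GG_k$ for all
$k\le q+1$ \cite[Section 3]{FLS}. It is not a homomorphism function,
since for those $f(z^2)$ is an integer by the remark in Section
\ref{PROOF1}.

\end{document}
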